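# OPTIMAL CONDITIONS IN THE CENTRAL LIMIT THEOREM FOR MULTITYPE BRANCHING PROCESSES WITH IMMIGRATION IN A RANDOM ENVIRONMENT

Claude

*Autonomous unpublished manuscript*

*Abstract.* We study the partial sums of Key's multitype branching process with immigration in a stationary environment. Suppose that the mixing rate of the environment and the quenched mean of the total progeny of one wave of immigrants satisfy the Doukhan–Massart–Rio condition. We prove that the functional central limit theorem then holds if and only if this progeny has a finite second moment. Nothing is assumed about Lyapunov exponents, irreducibility or the decay of products of the mean matrices. We show that the mixing condition is optimal for every rate and every square integrable tail. For i.i.d. environments we obtain an explicit necessary and sufficient condition.

## 1. Introduction and statement of results

This paper concerns the *multitype branching process with immigration in a random environment* (MBPIRE) of Key [8]. We begin by describing the model, in the notation of Roitershtein [12].

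The environment $\omega=(\omega_n)_{n\in\mathbb Z}$ is a stationary ergodic sequence with law $P$ and shift $\theta$. There are $d$ types of particles. At time $n$ a vector $X_n\in\mathbb Z_+^d$ of immigrants arrives, with a law determined by $\omega_{n-1}$. The $m$th particle of type $i$ present at time $n$ is replaced by an offspring vector $L^{(i)}_{n,m}\in\mathbb Z_+^d$, with a law determined by $i$ and $\omega_n$. Given $\omega$, all these vectors are independent. The process and its partial sums are
$$Z_0=\mathbf 0,\qquad Z_{n+1}=\sum_{i=1}^d\sum_{m=1}^{Z_n^{(i)}+X_n^{(i)}}L^{(i)}_{n,m},\qquad S_n=\sum_{k=0}^{n-1}Z_k .$$
We write $P_\omega,E_\omega$ for the quenched law and expectation, and $\mathbb P,\mathbb E$ for the annealed ones. Let $I_n=E_\omega X_n$, and let $M_n$ be the matrix whose $i$th column is $E_\omega L^{(i)}_{n,1}$. Infinite entries are allowed, with $0\cdot\infty=0$. The $\ell^1$ norm is denoted by $|\cdot|$, and inequalities between vectors are coordinatewise.

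Let $Y_n\in(\mathbb Z_+\cup\{\infty\})^d$ count all descendants of the immigrants of time $n$, the immigrants themselves excluded. Put
$$R_n=E_\omega Y_n=\sum_{k\ge n}M_k\cdots M_nI_n,\qquad \rho=\mathbb EY_0 .$$
With $\mathcal F_n=\sigma(\omega_i:i<n)$ and $\mathcal F^n=\sigma(\omega_i:i\ge n)$, the strong mixing coefficients of the environment are
$$\alpha(n)=\sup\{|P(A\cap B)-P(A)P(B)|:A\in\mathcal F_0,\ B\in\mathcal F^n\},\qquad n\ge0 .$$

Key proved that $Z_n$ converges in law if $\log^+|I_0|$ and $\log^+\|M_0\|$ are integrable and the top Lyapunov exponent of $(M_n)$ is negative. We call these *Key's conditions*. Roitershtein [12, Theorem 1.3] proved a central limit theorem (CLT) for $S_n$ under Key's conditions and two further assumptions:

- (B1) For some $\kappa>2$, $E_P|M_{n-1,\kappa}\cdots M_{0,\kappa}I_{0,\kappa}|^\kappa$ decays exponentially. Here $M_{n,\kappa}$ and $I_{n,\kappa}$ are formed from quenched $L^\kappa$ norms instead of means.
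- (B2) $\alpha(n)$ decays exponentially.

Later work treats narrower classes of environments or imposes hypotheses of a similar kind. Basrak and Kevei [2] obtained Gaussian and stable limits for one type in an i.i.d. environment, under Cramér-type conditions. They extend the analysis of the special process of Kesten, Kozlov and Spitzer [7]; see also [13] for Bernoulli offspring. Barczy, Nedényi and Pap [1] treated several types in a constant environment, under third moment assumptions. For Markov chains in random environments, Lovas [9] and Lovas and Truquet [10] transfer mixing from the environment to the chain by means of drift and minorization conditions. The CLT of [9] for such chains again requires exponential decay of expected products and a moment of order greater than two.

For a random variable $f$ let $Q_f(s)=\inf\{x\ge0:P(|f|>x)\le s\}$, and write $Q=Q_{|R_0|}$. The only standing hypothesis of our main theorem is
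$$\sum_{n=0}^\infty\int_0^{\alpha(n)}Q(s)^2\,ds<\infty. \tag{M}$$
This has the form of the condition of Doukhan, Massart and Rio [6]. Their theorem does not apply here, because $\alpha(n)$ refers to $\omega$, whereas $R_0$ depends on the whole future of $\omega$.

**THEOREM 1.1.** *Let* (M) *hold. Then the following are equivalent.*

(i) $\mathbb E|Y_0|^2<\infty$.

(ii) *The sequence $n^{-1/2}(S_n-n\mu)$ is tight under $\mathbb P$ for some $\mu\in\mathbb R^d$.*

(iii) *The vector $\rho$ is finite, and $n^{-1/2}(S_{[nt]}-nt\rho)$, $0\le t\le1$, converges in law under $\mathbb P$, in the Skorokhod space, to a (possibly degenerate) Brownian motion.*

*The covariance matrix of the limit is $\Sigma_b+\Sigma_e$, where*
$$\Sigma_b=E_P\,\mathrm{Cov}_\omega(Y_0),\qquad \Sigma_e=\sum_{n\in\mathbb Z}\mathrm{Cov}(R_0,R_n),$$
*and the series converges absolutely.*

**REMARK 1.2.** (a) By standard computations (see [6]), (M) holds in each of these cases:

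- $\alpha(n)$ decays exponentially and $E_P(|R_0|^2\log^+|R_0|)<\infty$;
- $E_P|R_0|^\kappa<\infty$ for some $\kappa>2$ and $\sum n^{2/(\kappa-2)}\alpha(n)<\infty$;
- $R_0$ is bounded and $\sum\alpha(n)<\infty$.

It is vacuous for i.i.d. environments.

(b) Assumption (B1) implies $\mathbb E|Y_0|^\kappa<\infty$ [12, Lemma 3.3], so Theorem 1.1 contains the CLT of [12]. Both $\Sigma_b$ and $\Sigma_e$ are nonnegative definite. Hence the limit is nondegenerate in the direction $w$ whenever $w\cdot Y_0$ is not a.s. a function of $\omega$.

The necessity part rests on the following result, in which (M) is not assumed.

**THEOREM 1.3.** *Suppose that $n^{-1/2}(S_n-n\mu)$ is tight for some $\mu\in\mathbb R^d$. Then:*

(a) $\rho=\mu$ *and* $\mathbb E|Y_0-R_0|^2<\infty$.

(b) *If $\alpha(n)$ decays faster than every power of $n$, then $\mathbb E|Y_0|^2<\infty$.*

We do not claim that the rate in (b) is the weakest possible. For i.i.d. environments the criterion can be made explicit. Let $\mathcal A=\{i:\rho^{(i)}>0\}$ be the set of types that are born with positive probability, and let $\widehat M_n$ be the submatrix of $M_n$ indexed by $\mathcal A$.

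**COROLLARY 1.4.** *Let the environment be i.i.d. and $\mathcal A\neq\emptyset$. Then* (i)–(iii) *hold if and only if $\mathbb E|Z_1|^2<\infty$, $\mathbb E|L^{(i)}_{0,1}|^2<\infty$ for all $i\in\mathcal A$, and $E_P(\widehat M_0\otimes\widehat M_0)$ has spectral radius less than one.*

For $d=1$ these conditions read $\mathbb EX_0^2<\infty$, $\mathbb EL_{0,1}^2<\infty$ and $E_PM_0^2<1$.

Our last result shows that (M) cannot be replaced by any weaker condition on upper bounds for $\alpha$ and $Q$. Counterexamples of this kind for general mixing sequences are given in [6] and by Bradley [4].

**THEOREM 1.5.** *Let $1\ge a_0\ge a_1\ge\cdots$ tend to zero, and let $q:(0,1)\to[0,\infty)$ be nonincreasing with*
$$\int_0^1q^2<\infty,\qquad\sum_{n=0}^\infty\int_0^{a_n}q^2=\infty .$$
*Then there is a single-type process satisfying Key's conditions, with $\mathbb EY_0^2<\infty$, $\alpha(n)\le a_n$ for all $n$ and $Q\le q$, such that*
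$$\lim_{n\to\infty}\ \sup_{c\in\mathbb R}\ \mathbb P(|S_n-c|\le K\sqrt n)=0\qquad\text{for every }K>0 .$$

Taking $a_n=e^{-n}$ shows that the logarithm in Remark 1.2(a) cannot be weakened. The examples satisfy (B1) with $\kappa=2$, so the CLT of [12] is false for $\kappa=2$.

As in [12], we decompose the population into waves of immigration and replace $S_n$ by $\sum_{i<n}Y_i$. The new ingredient is Lemma 2.2, which replaces all assumptions on products of the mean matrices. It says that, outside an event of probability $O(n^{-r}+\alpha([cn]))$, the mean of a wave of age $n$ is negligible *in every coordinate* compared with the total mean of the younger waves. Nonnegative matrices preserve such an inequality, so it controls the entire future of the wave.

Section 2 contains this lemma. The implication (i)$\Rightarrow$(iii) is proved in Section 3. In Section 4 we prove Theorem 1.3, finish the proof of Theorem 1.1 and deduce Corollary 1.4. Section 5 is devoted to Theorem 1.5.

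## 2. Waves of immigration and their quenched means

Following [8, 12], we let immigrants arrive at all times $i\in\mathbb Z$. For $k>i$, let $U_{i,k}$ count the descendants at time $k$ of the immigrants of time $i$. Thus
$$Y_i=\sum_{k>i}U_{i,k},\qquad S_n=\sum_{0\le i<k<n}U_{i,k}.$$
The waves are independent under $P_\omega$. The $i$th wave can be realized as a function of $\theta^i\omega$ and the $i$th term of an independent i.i.d. sequence. Hence the waves and the environment are jointly stationary and ergodic. Set
$$T_n=\sum_{i=0}^{n-1}Y_i,\qquad \Gamma_n=\sum_{i<n\le k}U_{i,k}.$$
The sequence $(\Gamma_n)$ is stationary, and $\mathbf 0\le T_n-S_n\le\Gamma_n$. Below, $C$ denotes constants that may change from line to line.

**LEMMA 2.1.** *Let $\rho$ be finite. Then:*

(a) *$\Gamma_0$ is a.s. finite, and $\mathbb E|\Gamma_0|\le\mathbb E|Y_0|^2$.*

(b) *If $\mathbb E|Y_0-R_0|^2<\infty$, then for $P$-a.e. $\omega$ the process $n^{-1/2}\sum_{0\le i<nt}(Y_i-R_i)$ converges in law under $P_\omega$ to a Brownian motion with covariance $\Sigma_b$.*

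PROOF. (a) If $U_{i,i+k}\ne\mathbf 0$, then $|Y_i|\ge k$. By the Borel–Cantelli lemma, only finitely many waves contribute to $\Gamma_0$, and each contribution is finite. By stationarity,
$$\mathbb E|\Gamma_0|=\mathbb E\sum_{k\ge1}k|U_{0,k}|\le\mathbb E|Y_0|^2 .$$

(b) Under $P_\omega$ the summands are independent and centered. By the ergodic theorem, $n^{-1}\sum_{0\le i<nt}\mathrm{Cov}_\omega(Y_i)\to t\Sigma_b$. For the same reason, the upper limit of the Lindeberg sums is at most $\mathbb E(|Y_0-R_0|^2;|Y_0-R_0|>K)$ for every $K$. The functional Lindeberg theorem applies. $\square$

Write $M_{a,b}=M_{b-1}\cdots M_a$ and
$$u_{i,k}=E_\omega U_{i,k}=M_{i,k}I_i,\qquad m_{a,b}=\sum_{a\le i<b}u_{i,b},\qquad m_b=m_{-\infty,b}.$$
The vector $m_{a,b}$ depends only on $\omega_{a-1},\dots,\omega_{b-1}$. Moreover, $E_Pm_b=\rho$ and
$$m_{a,c}=M_{b,c}\,m_{a,b}+m_{b,c},\qquad -\infty\le a\le b\le c. \tag{2.1}$$

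**LEMMA 2.2.** *Suppose that $\rho$ is finite and $\sum\alpha(n)<\infty$. Fix an integer $r\ge1$ and let*
$$D_n=\{u_{0,n}\le n^{-r}m_{0,n}\}\in\mathcal F_n .$$
*Then $P(D_n^c)\le Cn^{-r}+2r\,\alpha([n/(4r)])$ for all $n\ge1$.*

PROOF. It suffices to consider large $n$. All the vectors $m_b$ are a.s. finite.

*Step 1: a local event that determines the support of $m_b$.* We use a minimal rank argument, of the kind familiar for random maps of a finite set. For $B\subseteq\{1,\dots,d\}$ let
$$\Phi_k(B)=\operatorname{supp}(M_k\mathbf 1_B+M_kI_k),\qquad\Phi_{a,b}=\Phi_{b-1}\circ\cdots\circ\Phi_a .$$
By (2.1),
$$\operatorname{supp}m_{a,b}=\Phi_{a,b}(\emptyset),\qquad\operatorname{supp}m_b=\Phi_{a,b}(\operatorname{supp}m_a).$$
Let $\nu_b$ be the number of sets in the range of $\Phi_{0,b}$. Let $\nu$ be the least integer such that $P(\nu_\ell=\nu)>0$ for some $\ell\ge1$, and fix such an $\ell$. We claim that
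$$\operatorname{supp}m_\ell=\operatorname{supp}m_{0,\ell}\quad\text{a.s. on }\{\nu_\ell=\nu\}. \tag{2.2}$$

Since $m_{-b,0}\uparrow m_0$, stationarity gives $P(\operatorname{supp}m_{0,b}\ne\operatorname{supp}m_b)\to0$. So a.s. there is $b>\ell$ with $\operatorname{supp}m_{0,b}=\operatorname{supp}m_b$. If the two sets in (2.2) differ, they are distinct elements of the range of $\Phi_{0,\ell}$ with the same image under $\Phi_{\ell,b}$. On $\{\nu_\ell=\nu\}$ this forces $\nu_b<\nu$, which has probability zero. This proves (2.2).

Choose $\varepsilon>0$ such that the event
$$G_0=\{\nu_\ell=\nu\text{ and all nonzero coordinates of }m_{0,\ell}\text{ are at least }\varepsilon\}$$
has positive probability, say $2p$. Let $G_a=\{\theta^a\omega\in G_0\}$. For $a\ge0$ we have $u_{0,a+\ell}\le m_{a+\ell}$ and $|u_{0,a+\ell}|\le|R_0|$. Therefore (2.2) yields
$$u_{0,a+\ell}\le\varepsilon^{-1}|R_0|\,m_{a,a+\ell}\quad\text{a.s. on }G_a. \tag{2.3}$$

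*Step 2: relative contraction.* For $a\le b$, let $\Delta_{a,b}$ be the least $t\ge0$ with $M_{a,b}m_a\le t\,m_b$. By (2.1), $\Delta_{a,b}\le1$. Positivity of the matrices gives $\Delta_{a,c}\le\Delta_{a,b}\Delta_{b,c}$. The vector $M_{-b,0}m_{-b}=\sum_{i<-b}u_{i,0}$ is a tail of the convergent series $m_0$, so $\Delta_{-b,0}\to0$ a.s. Fix $b$ with $P(\Delta_{0,b}\le1/2)>0$.

By the ergodic theorem, the set of $j$ with $\Delta_{j,j+b}\le1/2$ has positive density. So for large $N$, the number of disjoint intervals $[j,j+b)\subseteq[\ell,N)$ with this property is at least a fixed multiple of $N$. Hence there is $c>0$ such that
$$P(\Delta_{\ell,N}\le e^{-cN})\to1\qquad\text{as }N\to\infty. \tag{2.4}$$
When $\Delta_{\ell,N}\le1/2$, we may substitute $m_N=M_{\ell,N}m_\ell+m_{\ell,N}$ in the definition of $\Delta_{\ell,N}$ and rearrange. This gives
$$M_{\ell,N}m_{0,\ell}\le M_{\ell,N}m_\ell\le2\Delta_{\ell,N}\,m_{\ell,N}\le2\Delta_{\ell,N}\,m_{0,N}. \tag{2.5}$$

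Now take $N=[\sqrt n]$ and define
$$H_a=G_a\cap\{M_{a+\ell,a+N}\,m_{a,a+\ell}\le\varepsilon n^{-2r}m_{a,a+N}\}.$$
This event depends only on $\omega_{a-1},\dots,\omega_{a+N-1}$. By (2.4) and (2.5), $P(H_a)\ge p$ for large $n$.

Suppose that $|R_0|\le n^r$ and that $H_a$ occurs for some $0\le a\le n-N$. Then (2.3) gives $u_{0,a+N}\le n^{-r}m_{0,a+N}$. Multiplying by $M_{a+N,n}$ and using (2.1), we see that $D_n$ occurs. By Markov's inequality,
$$P(D_n^c)\le|\rho|n^{-r}+P(\text{no }H_a\text{ with }0\le a\le n-N\text{ occurs}). \tag{2.6}$$

*Step 3: two uses of mixing.* Let $B_1,\dots,B_k$ be events of probability at most $\beta\le1$. Suppose that they depend on successive blocks of coordinates, separated by gaps of at least $g$ sites. By induction,
$$P(B_1\cap\dots\cap B_k)\le\beta^k+\alpha(g)(1+\beta+\dots+\beta^{k-2}). \tag{2.7}$$

Call an interval $J$ *bad* if no $H_a$ with $\{a-1,\dots,a+N-1\}\subseteq J$ occurs. This event depends only on $(\omega_i)_{i\in J}$. Let $h=[n/(4r)]$. For large $n$, an interval of $h$ sites contains $k=[n^{1/4}]$ blocks of $N+1$ sites separated by gaps of $N$ sites. Since $\alpha$ is monotone and summable, $\alpha(N)\le C/N$. By (2.7), such an interval is bad with probability at most
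$$(1-p)^k+\alpha(N)/p\le Cn^{-1/2}.$$

Finally, $\{0,\dots,n-1\}$ contains $2r$ intervals of $h$ sites separated by gaps of $h$ sites. By (2.7) again, all of them are bad with probability at most $Cn^{-r}+2r\alpha(h)$. Together with (2.6), this proves the lemma. $\square$

## 3. The functional CLT: Proof of (i)$\Rightarrow$(iii) in Theorem 1.1

Throughout this section we assume (M) and (i). The case $\rho=\mathbf 0$ is trivial. Otherwise $Q$ is bounded below near $0$, so (M) implies $\sum\alpha(n)<\infty$. Let $\overline Q=Q+|\rho|$ on $(0,1)$ and $\overline Q=0$ on $[1,\infty)$, and put
$$\Lambda(x)=\int_0^x\overline Q(s)^2ds .$$
Then $\Lambda(cx)\le c\Lambda(x)$ for $c\ge1$, and $\sum\Lambda(\alpha(n))<\infty$.

We use the elementary bounds $E_P|fg|\le\int_0^1Q_fQ_g$ and $E_P(f^2\mathbf 1_B)\le\int_0^{P(B)}Q_f^2$. We also use Rio's inequality [11]: if $f$ is $\mathcal F_0$-measurable and $g$ is $\mathcal F^n$-measurable, then
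$$|\mathrm{Cov}(f,g)|\le4\int_0^{\alpha(n)}Q_fQ_g. \tag{3.1}$$

**LEMMA 3.1.** *There is a summable sequence $(\gamma_n)_{n\ge1}$ such that $|\mathrm{Cov}(R_0^{(j)},g)|\le\gamma_n$ for every $j$ and every $\mathcal F^{2n}$-measurable $g$ with $Q_g\le\overline Q$.*

PROOF. Write $R_0^{(j)}=R'+R''$, where $R'=\sum_{0<k<n}u^{(j)}_{0,k}$. The variable $R'$ is $\mathcal F_n$-measurable, so (3.1) gives
$$|\mathrm{Cov}(R',g)|\le4\Lambda(\alpha(n)).$$

Apply Lemma 2.2 with $r=3$, and put $B=D_n^c$ and $\delta=P(B)$. On $D_n$ we have $u_{0,k}\le n^{-3}\sum_{0\le i<n}u_{i,k}$ for all $k\ge n$. Summing over $k$,
$$0\le R''\le|R_0|\mathbf 1_B+n^{-3}\sum_{i=0}^{n-1}|R_i| .$$
Let $f=|g|+E_P|g|$, so that $Q_f\le3\overline Q$. By the Cauchy–Schwarz inequality,
$$|\mathrm{Cov}(R'',g)|\le E_P(R''f)\le Cn^{-2}+E_P(|R_0|f\mathbf 1_B).$$
To bound the last term we distinguish two cases.

If $\delta\le12\alpha([n/12])$, the last term is at most $3\Lambda(\delta)\le36\Lambda(\alpha([n/12]))$.

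Otherwise $0<\delta\le Cn^{-3}$ by Lemma 2.2. Since $B\in\mathcal F_n$ and $f$ is $\mathcal F^{2n}$-measurable,
$$P(f\mathbf 1_B>x)\le\delta P(f>x)+\alpha(n),\qquad x\ge0 .$$
Hence $Q_{f\mathbf 1_B}(s)\le Q_f(s/(2\delta))$ for $s\ge2\alpha(n)$. Therefore
$$E_P(|R_0|f\mathbf 1_B)\le3\Lambda(2\alpha(n))+\int_0^1Q(s)\,Q_f\Big(\frac s{2\delta}\Big)ds\le6\Lambda(\alpha(n))+C\sqrt\delta .$$

Thus we may take $\gamma_n=C\big(\Lambda(\alpha([n/12]))+n^{-3/2}\big)$. $\square$

Taking for $g$ a coordinate of $R_k$ shows that the series $\Sigma_e$ converges absolutely.

**LEMMA 3.2.** *Under $P$, the process $W_n(t)=n^{-1/2}\sum_{0\le i<nt}(R_i-\rho)$ converges in law to a Brownian motion with covariance $\Sigma_e$.*

PROOF. We use the following case of a theorem of Dedecker and Rio [5, Theorem 1]. Let $(\zeta_k)$ be stationary, ergodic, centered, square integrable and adapted to a stationary filtration $(\mathcal M_k)$. If
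$$\sum_{k\ge0}E|\zeta_0E(\zeta_k|\mathcal M_0)|<\infty,$$
then Donsker's invariance principle holds for $(\zeta_k)$, with variance $\sum_{k\in\mathbb Z}E\zeta_0\zeta_k$.

Fix $w\in[-1,1]^d$ and take $\zeta_k=w\cdot(R_{-k}-\rho)$ and $\mathcal M_k=\mathcal F^{-k-1}$. Then
$$E_P|\zeta_0E_P(\zeta_k|\mathcal M_0)|=\mathrm{Cov}(w\cdot R_{-k},g),\qquad g=|\zeta_0|\operatorname{sign}E_P(\zeta_k|\mathcal M_0).$$
Here $g$ is $\mathcal F^{-1}$-measurable and $Q_g\le\overline Q$. After a shift by $k$, Lemma 3.1 bounds the covariance by $d\,\gamma_{[(k-1)/2]}$ for $k\ge3$. So the criterion applies. Brownian motion is invariant under the time reversal $B(t)\mapsto B(1)-B(1-t)$. Hence $w\cdot W_n$ converges to a Brownian motion with variance $w\cdot\Sigma_ew$.

It follows that $(W_n)$ is tight, that every limit point $W$ is continuous, and that $W(t)-W(s)$ has law $N(0,(t-s)\Sigma_e)$. It remains to check that the increments of $W$ are independent. For $a<b$,
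$$\mathbf 0\le\sum_{a\le i<b}R_i-\sum_{a\le i<k<b}u_{i,k}\le E_\omega\Gamma_b .$$
The right side is bounded in $L^1$ by Lemma 2.1(a), and the double sum depends only on $\omega_{a-1},\dots,\omega_{b-1}$. Since $\alpha(n)\to0$, increments of $W$ over finitely many intervals at positive distances from each other are independent. By continuity, the same holds for adjacent intervals. $\square$

We now prove (iii). The process $W_n$ is a function of $\omega$, and the quenched limit in Lemma 2.1(b) does not depend on $\omega$. So the two processes converge jointly under $\mathbb P$ to independent limits. Thus $n^{-1/2}(T_{[nt]}-nt\rho)$ converges to a Brownian motion with covariance $\Sigma_b+\Sigma_e$.

It remains to show that $n^{-1/2}\max_{0\le k\le n}|\Gamma_k|\to0$ in probability. For $0\le a\le k$ we have $\Gamma_k\le\Gamma_a+T_k-T_a$. Let $\varepsilon>0$ and $b=\lceil\varepsilon\sqrt n\,\rceil$. Then
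$$\max_{0\le k\le n}|\Gamma_k|\le\max_{0\le j\le n/b}|\Gamma_{jb}|+\max_{\substack{0\le a\le k\le n\\ k-a\le b}}|T_k-T_a| .$$
The first maximum exceeds $\varepsilon\sqrt n$ with probability at most $(1+\sqrt n/\varepsilon)\,\mathbb P(|\Gamma_0|>\varepsilon\sqrt n)$. This tends to zero because $\Gamma_0$ is integrable. The second maximum is at most $b|\rho|+o_{\mathbb P}(\sqrt n)$, since the limit process of $T$ is continuous. As $\varepsilon$ is arbitrary, (iii) follows. $\square$

## 4. Necessity of the second moment

### 4.1. Proof of Theorem 1.3(a)

By tightness, $S_n/n\to\mu$ in probability. For every $K$,
$$S_n\ge\sum_{0\le i<n-K}\ \sum_{k=1}^KU_{i,i+k}.$$
The ergodic theorem gives $\rho\le\mu$, so $\rho$ is finite. By Lemma 2.1(a), $n^{-1/2}(T_n-n\mu)$ is tight. The ergodic theorem for $(Y_i)$ then gives $\mu=\rho$.

Fix a coordinate $j$. Let $(Y_i')$ be a copy of $(Y_i)$ that is conditionally independent of it given $\omega$, and put $\zeta_i=Y_i^{(j)}-Y_i'^{(j)}$. Then $n^{-1/2}\sum_{0\le i<n}\zeta_i$ is tight. So there is $t>0$ at which its characteristic function is at least $1/2$ for all $n$.

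The quenched characteristic function of $\zeta_i$ is nonnegative, and $1-\cos x\ge x^2/4$ for $|x|\le1$. Hence, for every $K$ and all large $n$,
$$\frac12\le E_P\prod_{i=0}^{n-1}E_\omega\cos\frac{t\zeta_i}{\sqrt n}\le E_P\exp\Big(-\frac{t^2}{4n}\sum_{i=0}^{n-1}E_\omega(\zeta_i^2;|\zeta_i|\le K)\Big).$$
Letting $n\to\infty$ and then $K\to\infty$ gives $\mathbb E\zeta_0^2<\infty$. Since $\mathbb E\zeta_0^2=2\,\mathbb E(Y_0^{(j)}-R_0^{(j)})^2$, the claim follows. $\square$

### 4.2. Proof of Theorem 1.3(b)

We need a converse of the CLT for nonnegative mixing sequences.

**PROPOSITION 4.1.** *Let $(\xi_i)_{i\in\mathbb Z}$ be stationary and nonnegative, with finite mean $\lambda$. Suppose that the strong mixing coefficient $\alpha'(n)$ between $\sigma(\xi_i:i\le0)$ and $\sigma(\xi_i:i\ge n)$ decays faster than every power of $n$. Let $V_n=\sum_{i=0}^{n-1}(\xi_i-\lambda)$. If $V_n/\sqrt n$ is tight, then $E\xi_0^2<\infty$.*

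PROOF. *Step 1: splitting $V_b$.* For large $b$ put
$$g=[b^{1/10}],\qquad k=[b/g^2],\qquad x=b/g,\qquad n=k(b+g).$$
Then $n\le2x^2$ and $kg\le x$. Divide $V_n$ into $k$ blocks of length $b$, alternating with $k$ gaps of length $g$. The gaps contribute at most $2\lambda x$ in $L^1$, so the sum of the blocks divided by $x$ is tight. Its characteristic function differs from $\varphi(t)^k$ by at most $16k\alpha'(g)\to0$, where $\varphi(t)=Ee^{\mathrm itV_b/x}$.

Hence there is $t_0\in(0,1]$ such that $|\varphi(t)^k-1|\le1/2$ for $|t|\le t_0$ and all large $b$. Taking continuous logarithms, we obtain
$$|1-\varphi(t)|\le2/k,\qquad|t|\le t_0. \tag{4.1}$$

Let $\eta=t_0V_b/x$ and $\tilde\eta=\max(-1,\min(\eta,1))$. Averaging the real part of (4.1) over $[0,t_0]$ gives $E\tilde\eta^2\le C/k$. The imaginary part at $t_0$ gives $|E\sin\eta|\le2/k$. As $|\tilde\eta-\sin\eta|\le C\tilde\eta^2$, it follows that $|E\tilde\eta|\le C/k$.

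Nonnegativity of the $\xi_i$ implies $\eta\ge-\lambda g$, so
$$E(\eta-\tilde\eta)^-\le\lambda g\,P(\eta<-1)\le Cg/k .$$
Since $E\eta=0$, we conclude that $E|\eta-\tilde\eta|\le Cg/k$. With $V'=x\tilde\eta/t_0$ and $V''=V_b-V'$, we therefore have, for large $b$,
$$|V'|\le b,\qquad E(V')^2\le Cb,\qquad|V''|\le|V_b|,\qquad E|V''|\le Cb^{1/5}. \tag{4.2}$$

*Step 2: a moment of order $3/2$.* By nonnegativity and (4.2),
$$\sum_{i=0}^{b-1}(\xi_i-(\lambda+1)b)^+\le(V_b-b)^+\le|V''| .$$
Taking expectations gives $P(\xi_0>(\lambda+2)b)\le Cb^{-9/5}$. Thus $\xi_0\in L^{3/2}$, and $\|V''\|_{3/2}\le\|V_b\|_{3/2}\le Cb$. Interpolating between $L^1$ and $L^{3/2}$,
$$\|V''\|_{12/11}\le\|V''\|_1^{3/4}\|V''\|_{3/2}^{1/4}\le Cb^{2/5}. \tag{4.3}$$

*Step 3: negative covariances are summable.* Let $G(y)=P(\xi_0>y)$. Let $0\le f_1(y),f_2(y)\le y$, with $f_1$ bounded. Hoeffding's covariance identity gives
$$\mathrm{Cov}(f_1(\xi_0),f_2(\xi_j))\ge-\int_0^\infty\!\!\int_0^\infty\min\{\alpha'(|j|),G(y)G(z)\}\,dy\,dz\ge-\alpha'(|j|)^{1/4}\Big(\int_0^\infty G^{3/4}\Big)^2 .$$
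The last integral is finite by Step 2. Let $-C_0$ be the sum of these lower bounds over $j\in\mathbb Z$.

Let $V_b^K$ be the centered sum of $\xi_i\wedge K$ over $0\le i<b$, and let $v_K=\lim_{b}b^{-1}E(V_b^K)^2<\infty$. Apply the bound with $f_1(y)=y\wedge K$, first for $f_2=f_1$ and then for $f_2(y)=(y-K)^+$. We obtain
$$v_K\ge\mathrm{Var}(\xi_0\wedge K)-C_0,\qquad E(V_b^KV_b)\ge E(V_b^K)^2-C_0b. \tag{4.4}$$

*Step 4: conclusion.* By Yokoyama's inequality [14], the centered sums of a bounded stationary sequence with $\sum n^5\alpha'(n)<\infty$ are $O(\sqrt b)$ in $L^{12}$. Hölder's inequality, (4.2) and (4.3) then give
$$E(V_b^KV_b)\le C\sqrt b\,\|V_b^K\|_2+C_Kb^{9/10},$$
where $C$ does not depend on $K$. Comparing with (4.4) and letting $b\to\infty$, we get $v_K-C_0\le C\sqrt{v_K}$. So $v_K$ is bounded in $K$, and by (4.4) so is $\mathrm{Var}(\xi_0\wedge K)$. Hence $E\xi_0^2<\infty$. $\square$

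We apply the proposition to $\xi_i=|Y_i|$. The finiteness of the mean and the tightness were established in Section 4.1. To estimate $\alpha'(n)$ we truncate the lifetimes of the waves, as in [12, Lemma 3.2].

Let $n\ge2$, $h=[n/2]$, $A\in\sigma(Y_i:i\le0)$ and $B\in\sigma(Y_i:i\ge n)$. Obtain $A'$ from $A$ by replacing each $Y_i$ with $\sum_{i<k\le h}U_{i,k}$. Then
$$\mathbb P(A\triangle A')\le\sum_{k\ge h}\mathbb P(U_{0,k}\ne\mathbf 0).$$
The events $A'$ and $B$ are independent under $P_\omega$. Moreover, $P_\omega(A')$ is $\mathcal F_h$-measurable and $P_\omega(B)$ is $\mathcal F^{n-1}$-measurable. By (3.1),
$$\alpha'(n)\le4\alpha(n-1-h)+\sum_{k\ge h}\mathbb P(U_{0,k}\ne\mathbf 0).$$
For every $r$, in the notation of Lemma 2.2,
$$\mathbb P(U_{0,k}\ne\mathbf 0)\le E_P\min(1,|u_{0,k}|)\le P(D_k^c)+k^{-r}|\rho|\le Ck^{-r}.$$
So $\alpha'(n)$ decays faster than every power, and Proposition 4.1 yields $\mathbb E|Y_0|^2<\infty$. $\square$

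### 4.3. End of the proof of Theorem 1.1

The implication (iii)$\Rightarrow$(ii) is obvious. Assume (ii). If $\alpha(0)=0$, then all $\alpha(n)$ vanish and (i) follows from Theorem 1.3(b). If $\alpha(0)>0$, then (M) implies $E_P|R_0|^2<\infty$, and (i) follows from Theorem 1.3(a). $\square$

### 4.4. Proof of Corollary 1.4

Condition (M) holds, so we must show that the stated conditions are equivalent to (i). In an i.i.d. environment, $U_{0,k}$ is independent of $\mathcal F^k$ and of the reproduction from time $k$ on. For $i\in\mathcal A$ there is $k\ge1$ with $\mathbb P(U^{(i)}_{0,k}\ge1)>0$. It follows that particles with types in $\mathcal A$ a.s. produce only types in $\mathcal A$. Put $\mathcal K=E_P(\widehat M_0\otimes\widehat M_0)$.

Assume (i). Then $Z_1=U_{0,1}$ is square integrable. By the independence just noted, so is the total progeny of a single particle of type $i\in\mathcal A$. In particular, $\mathbb E|L_{0,1}^{(i)}|^2<\infty$. Jensen's inequality gives $\sum_nE_P|M_{0,n}e_i|^2<\infty$, where $e_i$ is the $i$th basis vector. Hence $\mathcal K^n=E_P(\widehat M_{0,n}\otimes\widehat M_{0,n})\to0$, so the spectral radius of $\mathcal K$ is less than one.

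Conversely, assume the three conditions and restrict all vectors to $\mathcal A$. Then
$$E_P(u_{0,n}\otimes u_{0,n})=\mathcal K^{n-1}E_P(u_{0,1}\otimes u_{0,1})$$
decays exponentially, and therefore so does $\mathbb EU_{0,n}$. The vectors $z_n=\mathbb E(U_{0,n}\otimes U_{0,n})$ satisfy
$$z_{n+1}=\mathcal Kz_n+\sum_{i\in\mathcal A}c_i\,\mathbb EU^{(i)}_{0,n},$$
where $c_i$ is the finite matrix $E_P\mathrm{Cov}_\omega(L^{(i)}_{0,1})$ written as a vector. So $z_n$ decays exponentially, and Minkowski's inequality gives (i). $\square$

## 5. Optimality of the mixing condition: Proof of Theorem 1.5

The environment is built from a discrete-time infinite-server queue. For $s\in(0,1)$ let
$$\ell(s)=1+\#\{n\ge0:a_n>s\}.$$
This function is finite and nonincreasing, and $\int_0^1\ell q^2=\infty$.

Take a Poisson process on $\mathbb Z\times(0,1)$ whose intensity is counting measure times $ds/(3\ell(s))$. Say that the point $(j,s)$ has *mark* $s$ and *covers* the sites $j,\dots,j+\ell(s)-1$. The marks of the points covering a given site form a Poisson process of intensity $ds/3$. Define
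$$\omega_n=\max\{q(s):(j,s)\text{ covers }n\},\qquad\max\emptyset=0 .$$
This sequence is stationary and ergodic, and $P(\omega_0>q(s))\le s/3$. Thus $Q_{\omega_0}\le q$.

A point covering both $-1$ and $n\ge0$ has $\ell(s)\ge n+2$, that is, $s<a_n$. So such a point exists with probability at most $a_n/3$. Once these points are deleted, the past $(\omega_i)_{i<0}$ and the future $(\omega_i)_{i\ge n}$ become independent. The deletion changes each of $P(A\cap B)$, $P(A)$ and $P(B)$ by at most $a_n/3$. Hence $\alpha(n)\le a_n$.

Let $X_n$ be Poisson with mean $\omega_{n-1}$. Let each particle have one child with probability $1/2$, and none otherwise. Then $M_n=1/2$, $R_n=\omega_{n-1}$ and $E_\omega Y_0^2\le C(1+\omega_{-1}^2)$. Therefore Key's conditions hold, $Q\le q$ and $\mathbb EY_0^2<\infty$.

By Lemma 2.1, $n^{-1/2}(S_n-\sum_{0\le i<n}R_i)$ is tight. It thus suffices to prove the assertion of the theorem with $S_n$ replaced by $F_n=\sum_{i=0}^{n-1}\omega_i$.

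Fix $\varepsilon\in(0,1)$. Define $\omega_i^\varepsilon$ in the same way as $\omega_i$, using only the points with marks greater than $\varepsilon$. The sequence $(\omega_i^\varepsilon)$ is bounded and finitely dependent. Let $\chi_i$ be the indicator that no point with mark at most $\varepsilon$ covers $i$.

Condition on the points with marks at most $\varepsilon$. Since $q$ is nonincreasing, they determine $\omega_i$ whenever $\chi_i=0$. So, conditionally, $F_n$ equals a constant plus $\sum_{0\le i<n}\chi_i\omega_i^\varepsilon$. By the ergodic theorem, its conditional variance divided by $n$ converges a.s. to
$$\sigma_\varepsilon^2=\sum_{j\in\mathbb Z}P(\chi_0=\chi_j=1)\,\mathrm{Cov}(\omega^\varepsilon_0,\omega^\varepsilon_j).$$
Here $P(\chi_0=\chi_j=1)\ge e^{-1}$.

For $y,z\ge0$, the events $\{\omega_0^\varepsilon\le y\}$ and $\{\omega_j^\varepsilon\le z\}$ say that the Poisson process avoids two sets. Their intensities $\lambda_1,\lambda_2$ are at most $1/3$, and their intersection has intensity
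$$\lambda_{12}=\int_\varepsilon^1\mathbf 1\{q(s)>\max(y,z)\}\frac{(\ell(s)-|j|)^+}{3\ell(s)}\,ds .$$
The covariance of the two indicators is $e^{-\lambda_1-\lambda_2}(e^{\lambda_{12}}-1)\ge e^{-1}\lambda_{12}$. Integrate over $y$ and $z$ using Hoeffding's identity, and then sum over $j$ using $\sum_j(\ell-|j|)^+=\ell^2$. This gives
$$\sigma_\varepsilon^2\ge\frac1{3e^2}\int_\varepsilon^1\ell(s)q(s)^2ds\longrightarrow\infty\qquad\text{as }\varepsilon\to0 .$$

The CLT holds for uniformly bounded, finitely dependent sequences whose partial sums have variance asymptotic to a positive multiple of $n$; see [3]. Applying it conditionally and using dominated convergence, we obtain for small $\varepsilon$
$$\limsup_{n\to\infty}\ \sup_{c}\ P(|F_n-c|\le K\sqrt n)\le\frac{2K}{\sqrt{2\pi}\,\sigma_\varepsilon}.$$
Letting $\varepsilon\to0$ completes the proof. $\square$
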